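\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newcommand{\D}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\title[Random polytopes and mixed volumes]{Circumscribed random polytopes and mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random polytope, facet number, mean width, Alexandrov--Fenchel inequality}
\subjclass[2020]{Primary 52A22, Secondary 52A39, 52A40, 60D05}

\begin{abstract}
Let $K^{(n)}$ be the part of the parallel body of a convex body $K\subset\R^d$ that lies in $n$ independent random halfspaces containing $K$. We show that the tail probabilities of the facet number of $K^{(n)}$ are limits of mixed volumes. They therefore satisfy a Brunn--Minkowski inequality in $K$ and Alexandrov--Fenchel inequalities in the discrete parameters. For isotropic halfspaces and $2\le k\le n$, we deduce that, among convex bodies of given mean width, precisely the balls maximize the probability of at least $k$ facets. Balls also maximize every intrinsic volume of $K^{(n)}$ in the stochastic order.
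\end{abstract}

\maketitle

\section{Introduction and Results}\label{sect1}

Extremal problems for the convex hull of $n$ independent uniform points in a convex body go back to Sylvester and Blaschke. The dual construction, which intersects random halfspaces containing the body, is due to R\'enyi and Sulanke \cite{RS68} in the plane. In higher dimensions it was studied by B\"or\"oczky and Schneider \cite{BS10}, by B\"or\"oczky, Fodor and Hug \cite{BFH10} and, for Poisson processes, by Hug and Schneider \cite{HS14}. The main results there concern expectations or large $n$. In this paper we obtain sharp inequalities for distributions, valid for every $n$, in every dimension, and without assumptions on the body.

A convex body is here any non-empty compact convex subset of $\R^d$, $d\ge2$, and a point counts as a ball. Our reference for convexity is Schneider \cite{Sch14}. We write $h(K,\cdot)$ for the support function, $B^d$ for the unit ball, $K_1:=K+B^d$, and $H^-(u,c):=\{x:\langle x,u\rangle\le c\}$. The mean width is $W(K)=2\int h(K,u)\,\sigma(\D u)$, where $\sigma$ is the rotation invariant probability measure on the sphere $S^{d-1}$.

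Let $\varphi$ be a Borel probability measure on $S^{d-1}$. Take independent random variables $u_1,\dots,u_n$ with distribution $\varphi$ and $t_1,\dots,t_n$ uniform in $(0,1)$, and set
\[
K^{(n)}:=K_1\cap\bigcap_{i=1}^nH^-(u_i,h(K,u_i)+t_i),\qquad K^{(0)}:=K_1.
\]
The isotropic case $\varphi=\sigma$ is the model of \cite{BS10}. We denote by $f(K^{(n)})$ the number of those halfspaces whose omission would enlarge $K^{(n)}$. Almost surely, this is the number of facets of $K^{(n)}$ lying in the random hyperplanes, called proper facets in \cite{BS10}.

We recall what is known about extremal bodies. Groemer \cite{Gro74} showed that ellipsoids minimize the expected volume of the convex hull of uniform points, among bodies of given volume. Equivalently, they maximize the expected number of vertices. Very recently, Irlbeck and Kabluchko \cite{IK26} proved that precisely the ellipsoids maximize the probability that all $n$ points are vertices. For halfspaces, the counterpart of Groemer's theorem was proved in \cite{BS10}: if $\varphi=\sigma$ and $B$ is a ball with $W(B)=W(K)$, then
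\begin{equation}\label{BS}
\E W(K^{(n)})\le \E W(B^{(n)}).
\end{equation}
Conditioning on the first $n$ halfspaces gives the identity of Efron type
\begin{equation}\label{efron}
\E f(K^{(n+1)})=\frac{n+1}{2}\big(\E W(K^{(n)})-W(K)\big),
\end{equation}
so that (\ref{BS}) is also a statement about expected facet numbers. Our first theorem extends both forms of (\ref{BS}) to the whole distribution.

A real function $\Psi$ on convex bodies is called \emph{admissible} if it is continuous, increasing under inclusion, and concave under Minkowski combinations. Examples are $W$, the roots $V_j^{1/j}$ of the intrinsic volumes, the inradius and the minimal width. With $\Psi$ fixed, put
\[
G_{n,k}(K,s):=\PP\big(f(K^{(n)})\ge k,\ \Psi(K^{(n)})\ge s\big).
\]
For $\Psi=0$ and $s=0$ this is the tail probability $G_{n,k}(K):=\PP(f(K^{(n)})\ge k)$.

\begin{thrm}\label{t1}
Let $\varphi=\sigma$, let $K$ be a convex body, and let $B$ be a ball with $W(B)=W(K)$. For $2\le k\le n$,
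\begin{equation}\label{main}
\PP(f(K^{(n)})\ge k)\le\PP(f(B^{(n)})\ge k),
\end{equation}
with equality if and only if $K$ is a ball. If $\Psi$ is admissible and invariant under rigid motions, then, for $0\le k\le n$ and $s\in\R$,
\begin{equation}\label{joint}
G_{n,k}(K,s)\le G_{n,k}(B,s).
\end{equation}
\end{thrm}

The case $k=n$ of (\ref{main}) is the counterpart of the theorem of Irlbeck and Kabluchko. The case $k=0$ of (\ref{joint}) says that $B^{(n)}$ has stochastically the largest mean width, surface area and volume. Results of the latter kind for intersections of random balls are due to Paouris and Pivovarov \cite{PP17}. By (\ref{efron}), Theorem \ref{t1} also shows that, for $n\ge1$, equality in (\ref{BS}) characterizes balls.

We derive Theorem \ref{t1} from an inequality of Brunn--Minkowski type. From here on, $\varphi$ and the admissible function $\Psi$ are arbitrary. Note that $G_{n,k}(K,s)=0$ if $s>\Psi(K_1)$.

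\begin{thrm}\label{t2}
Let $n\ge1$, $0\le k\le n$ and $\lambda\in[0,1]$. If $s\le\Psi(K_1)$ and $s'\le\Psi(K'_1)$, then
\begin{multline*}
G_{n,k}\big((1-\lambda)K+\lambda K',(1-\lambda)s+\lambda s'\big)^{1/n}\\
\ge(1-\lambda)G_{n,k}(K,s)^{1/n}+\lambda G_{n,k}(K',s')^{1/n}.
\end{multline*}
\end{thrm}

For a fixed body, the same probabilities are log-concave in three directions.

\begin{thrm}\label{t3}
Fix $K$ and $s$, and write $G_{n,k}=G_{n,k}(K,s)$. For $1\le k\le n$,
\begin{align}
G_{n,k}^2&\ge G_{n,k-1}\,G_{n,k+1},\label{af1}\\
G_{n,k}^2&\ge G_{n-1,k}\,G_{n+1,k},\label{af2}\\
G_{n,k}^2&\ge G_{n-1,k-1}\,G_{n+1,k+1}.\label{af3}
\end{align}
\end{thrm}

Thus the hazard rate $\PP(f(K^{(n)})=k\mid f(K^{(n)})\ge k)$ is increasing in $k$. Moreover, the probability that all $n$ halfspaces contribute a facet is log-concave in $n$.

Both theorems rest on an exact formula. In it, $V$ is the mixed volume in $\R^{N+m}$, and $C[n]$ stands for $n$ copies of $C$.

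\begin{thrm}\label{t4}
Suppose that the support of $\varphi$ consists of $N$ points, and let $m\in{\mathbb N}$. There are simplices $X,Y\subset\R^{N+m}$, depending only on $N$ and $m$, and convex bodies $C(K,s)\subset\R^{N+m}$, defined for $s\le\Psi(K_1)$, such that
\begin{equation}\label{mv}
G_{n,k}(K,s)=(N+m)!\,V\big(C(K,s)[n],\,X[N-k],\,Y[m-n+k]\big)
\end{equation}
whenever $0\le k\le n\le m$ and $k\le N$. For $\lambda\in[0,1]$,
\begin{equation}\label{conc}
(1-\lambda)C(K,s)+\lambda C(K',s')\subset C\big((1-\lambda)K+\lambda K',(1-\lambda)s+\lambda s'\big).
\end{equation}
\end{thrm}

The inequalities carry over to Poisson processes. Assume that $\varphi$ is not concentrated on a closed hemisphere. Let $Z_K$ be the intersection of the halfspaces $H^-(u,h(K,u)+t)$, where $(u,t)$ runs through a Poisson process on $S^{d-1}\times(0,\infty)$ with intensity measure $\varphi(\D u)\,\D t$. Other intensities are obtained by dilation. For even $\varphi$, the polytope $Z_K$ is the $K$-cell of a stationary Poisson hyperplane process, and $Z_{\{o\}}$ is its zero cell; see \cite{HS14}.

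\begin{cor}\label{c1}
The probability that $Z_K$ has at least $k$ facets and satisfies $\Psi(Z_K)\ge s$ is log-concave in $(K,s)$ for fixed $k$, and log-concave in $k$ for fixed $(K,s)$. If $\varphi=\sigma$ and $\Psi$ is invariant under rigid motions, then balls maximize it among convex bodies of given mean width.
\end{cor}

The use of Minkowski concavity and rotation means in this model is taken from \cite{BS10}. The idea of applying the Brunn--Minkowski theory to sets of height vectors, and of adding segments in coordinate directions to them, comes from \cite{IK26}. Proving log-concavity by identifying a sequence with mixed volumes follows Stanley \cite{Sta81}.

Two difficulties arise here that are absent in \cite{IK26}. First, one can condition there on the projections of the points, since a reflection leaves them fixed. Rotations move the normals $u_i$, so we need concavity \emph{after} integrating over the normals. Second, for $k<n$ the event $f(K^{(n)})\ge k$ is in general not convex in $(t_1,\dots,t_n)$. Formula (\ref{mv}) deals with both difficulties.

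\vspace{2mm}

\noindent{\bf Remark.} The expected vertex number of the convex hull of uniform points was recently shown to increase with $n$, by Aiger \cite{Aig26} for $d=3$ and by Pafis and Tziotziou \cite{PT26} in general. For halfspaces the corresponding statement holds in distribution, that is, $G_{n,k}(K)\le G_{n+1,k}(K)$. A short proof closes Section \ref{sec3}. We do not determine the minimum in Theorem \ref{t1}; segments are the natural candidates. Nor does our method apply to the numbers of lower-dimensional faces.

\section{Facet numbers and a useful convex body}\label{sec2}

We start with an elementary observation. Let $Q$ be a convex body, and let $H^-(u_i,c_i)$, $i=1,\dots,r$, be halfspaces. For $J\subset\{1,\dots,r\}$, put
\[
P_J:=Q\cap\bigcap_{i\in J}H^-(u_i,c_i),
\]
and assume that $P:=P_{\{1,\dots,r\}}$ is not empty. An index $i$, or its halfspace, is called \emph{essential} if omitting it enlarges $P$. It is called \emph{slack} if $c_i>h(P,u_i)$. The set $J$ is \emph{irreducible} if $P_{J\setminus\{j\}}\ne P_J$ for all $j\in J$.

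\begin{lem}\label{lem1}
A slack index is not essential. For $J\subset\{1,\dots,r\}$, the following conditions are equivalent, and they imply $P=P_J$.
\begin{itemize}
\item[(a)] The indices in $J$ are essential and all others are slack.
\item[(b)] $J$ is irreducible, and $c_i>h(P_J,u_i)$ for all $i\notin J$.
\end{itemize}
For fixed normals and almost all $(c_1,\dots,c_r)$ with $P\neq\emptyset$, exactly one $J$ satisfies them.
\end{lem}

\begin{proof}
Suppose that all indices outside a set $I$ are slack. Then $P_I=P$. Indeed, otherwise a segment from a point of $P$ to a point of $P_I\setminus P$ would leave $P$ at a point on a hyperplane with index outside $I$, and that index would not be slack. This proves the first assertion. An essential index stays essential in every subfamily containing it, so (a) implies (b).

Assume (b). Then $P=P_J$, and the indices outside $J$ are slack. Let $j\in J$, and join a point of $P$ to a point of $P_{J\setminus\{j\}}\setminus P_J$. This segment meets the $j$th hyperplane in a point of $P$, where the inequalities with indices outside $J$ are strict. Points of the segment slightly beyond it violate only the $j$th inequality. Thus $j$ is essential.

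Finally, if $i$ is neither essential nor slack, then $c_i=h(P_{\{1,\dots,r\}\setminus\{i\}},u_i)$. The right side does not depend on $c_i$, so by Fubini's theorem this happens only on a null set.
\end{proof}

Now let $\varphi=\sum_{i=1}^Nw_i\delta_{v_i}$, with distinct unit vectors $v_i$ and weights $w_i>0$. For a convex body $M\subset\R^d$, define
\[
z(M):=\big(w_1h(M,v_1),\dots,w_Nh(M,v_N)\big)\in\R^N.
\]
The map $z$ is continuous, increasing and Minkowski linear. Inequalities between vectors are meant coordinatewise, $\ell(x)$ is the sum of the coordinates of $x$, and $\Delta_q:=\{e\in\R^q:e\ge0,\ \ell(e)\le1\}$.

Fix $K$ and $s\le\Psi(K_1)$, and put
\[
A:=\{z(M):K\subset M\subset K_1,\ \Psi(M)\ge s\},\qquad b:=\ell(z(K_1)).
\]
The set $A$ contains $z(K_1)$. It is convex since $\Psi$ is concave, and compact by Blaschke's selection theorem. Also, $\ell\le b$ on $A$. The bodies of Theorem \ref{t4} are
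\begin{align*}
C(K,s)&:=\{(x,y)\in A\times\R^m:y\ge0,\ \ell(x)+\ell(y)\le b\},\\
X&:=\Delta_{N+m},\qquad Y:=\{o\}\times\Delta_m.
\end{align*}
The inclusion (\ref{conc}) follows at once from the linearity of $z$ and the concavity of $\Psi$.

We express both sides of (\ref{mv}) by the same integrals. For $J\subset\{1,\dots,N\}$ and $\xi\in\R^J$, let
\[
P_J(\xi):=K_1\cap\bigcap_{i\in J}H^-(v_i,\xi_i/w_i).
\]
Let $\Omega_J$ be the set of all $\xi\in\R^J$ for which $K\subset P_J(\xi)$, $\Psi(P_J(\xi))\ge s$, and $J$ is irreducible. For $\xi\in\Omega_J$ and $i\in J$, we have $\xi_i=z_i(P_J(\xi))$ and $z_i(K)\le\xi_i<z_i(K_1)$. Put
\[
D(\xi):=b-\ell(z(P_J(\xi))),\qquad
I_{j,r}:=\sum_{|J|=j}\int_{\Omega_J}\frac{D(\xi)^r}{r!}\,\D\xi .
\]
Here $\Omega_\emptyset$ is a single point of mass one, $0^0=1$, and $I_{j,r}=0$ for $j>N$.

\begin{lem}\label{lem2}
For $0\le k\le n$,
\[
G_{n,k}(K,s)=n!\sum_{j=k}^nI_{j,n-j}.
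\]
\end{lem}

\begin{proof}
Write a random halfspace as $H^-(v_i,\xi/w_i)$. The pair $(i,\xi)$ is distributed according to Lebesgue measure on the disjoint union of the intervals $(z_i(K),z_i(K_1))$, whose lengths are $w_i$. Hence $D(\xi)$ is the probability that a random halfspace contains $P_J(\xi)$ in its interior.

Essential halfspaces have distinct normals. By Lemma \ref{lem1}, the event that $f(K^{(n)})=j$ and $\Psi(K^{(n)})\ge s$ therefore splits, up to a null set, as follows. One chooses a set $J$ of $j$ directions and assigns to them distinct members of the sample, which can be done in $n!/(n-j)!$ ways. These members must form a vector $\xi\in\Omega_J$, and the other $n-j$ halfspaces must contain $P_J(\xi)$ in their interiors. The event thus has probability $n!\,I_{j,n-j}$.
\end{proof}

\begin{lem}\label{lem3}
For $\alpha,\beta>0$, the volume of $C(K,s)+\alpha X+\beta Y$ equals
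\begin{equation}\label{poly}
\sum_{j=0}^N\ \sum_{\substack{p,q,r\ge0\\p+q+r=m}}I_{j,r}\,\frac{\alpha^{N-j+p}}{(N-j+p)!}\,\frac{\beta^q}{q!}.
\end{equation}
\end{lem}

\begin{proof}
We claim that this Minkowski sum is
\begin{equation}\label{sum}
\{(x,y):x\in A+\alpha\Delta_N,\ y\ge0,\ \ell(x)+\ell(y)\le b+\alpha+\beta\}.
\end{equation}
Clearly it is contained in (\ref{sum}). Conversely, let $(x,y)$ belong to (\ref{sum}), and write $x=a+e$ with $a\in A$ and $e\in\alpha\Delta_N$. Then
\[
\ell(y)\le(b-\ell(a))+(\alpha-\ell(e))+\beta,
\]
where all three summands are nonnegative. Split $y=y_1+y_2+y_3$ in proportion to them. Then $(a,y_1)\in C(K,s)$, $(e,y_2)\in\alpha X$ and $(o,y_3)\in\beta Y$, which proves the claim. Integrating over $y$, we find that the volume in question is
\begin{equation}\label{int}
\int_{A+\alpha\Delta_N}\frac{(b+\alpha+\beta-\ell(x))^m}{m!}\,\D x.
\end{equation}

Next, write $P(x):=P_{\{1,\dots,N\}}(x)$. We have $x\in A+\alpha\Delta_N$ if and only if
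\begin{equation}\label{char}
K\subset P(x),\qquad\Psi(P(x))\ge s,\qquad\ell\big(x-z(P(x))\big)\le\alpha.
\end{equation}
Indeed, let $x=z(M)+e$, with $M$ as in the definition of $A$ and $e\in\alpha\Delta_N$. Then $M\subset P(x)$, so $z(M)\le z(P(x))\le x$. Since $\Psi$ is increasing, (\ref{char}) follows. Conversely, if (\ref{char}) holds, then $z(P(x))\in A$ and $x-z(P(x))\in\alpha\Delta_N$.

By (\ref{char}) and Lemma \ref{lem1}, the set $A+\alpha\Delta_N$ is, up to a null set, the disjoint union over all $J$ of the sets of points $x$ given by
\[
x_i=\xi_i\quad(i\in J),\qquad x_i=z_i(P_J(\xi))+e_i\quad(i\notin J),
\]
where $\xi\in\Omega_J$, all $e_i>0$, and $\ell(e)\le\alpha$. For fixed $\xi$, the passage from the coordinates $x_i$, $i\notin J$, to $e$ is a translation. Moreover, $b-\ell(x)=D(\xi)-\ell(e)$. Hence (\ref{int}) equals
\[
\sum_J\int_{\Omega_J}\int_{\alpha\Delta_{N-|J|}}
\frac{\big((\alpha-\ell(e))+\beta+D(\xi)\big)^m}{m!}\,\D e\,\D\xi .
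\]
The multinomial theorem and the formula
\[
\int_{\alpha\Delta_{N-j}}\frac{(\alpha-\ell(e))^p}{p!}\,\D e=\frac{\alpha^{N-j+p}}{(N-j+p)!}
\]
now give (\ref{poly}).
\end{proof}

To finish the proof of Theorem \ref{t4}, let $q=m-n+k$, and consider the coefficient of $\alpha^{N-k}\beta^q/((N-k)!\,q!)$ in the volume of $C(K,s)+\alpha X+\beta Y$. By the definition of mixed volumes, it is
\[
\frac{(N+m)!}{n!}\,V(C(K,s)[n],X[N-k],Y[q]).
\]
In (\ref{poly}), the contributing terms have $p=j-k$ and $r=n-j$. So the coefficient is also $\sum_{j=k}^nI_{j,n-j}$, and Lemma \ref{lem2} yields (\ref{mv}).\hfill\qed

\section{Proofs of Theorems \ref{t2}, \ref{t3}}\label{sec3}

Mixed volumes are nonnegative, multilinear and increasing in each argument. We also use three classical inequalities, for which see \cite[Sections 7.3, 7.4]{Sch14}. In each of them, $C,C'$ are convex bodies and ${\mathcal C}$ is a tuple of convex bodies filling the remaining places. They are the Alexandrov--Fenchel inequality
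\begin{equation}\label{AF}
V(C,C',{\mathcal C})^2\ge V(C,C,{\mathcal C})\,V(C',C',{\mathcal C}),
\end{equation}
its consequence
\begin{equation}\label{Mink}
V(C[n-1],C',{\mathcal C})^n\ge V(C[n],{\mathcal C})^{n-1}\,V(C'[n],{\mathcal C}),
\end{equation}
and the general Brunn--Minkowski theorem, which states that $C\mapsto V(C[n],{\mathcal C})^{1/n}$ is concave under Minkowski combinations.

First let the support of $\varphi$ consist of $N$ points, and apply Theorem \ref{t4} with $m=n+1$. If $k>N$, all probabilities in Theorem \ref{t2} vanish. Otherwise, that theorem follows from (\ref{mv}), (\ref{conc}), monotonicity and the general Brunn--Minkowski theorem.

In Theorem \ref{t3} we may assume that $s\le\Psi(K_1)$ and that the right side under consideration is positive. Then (\ref{mv}) applies to all three terms. The inequalities (\ref{af1}), (\ref{af2}) and (\ref{af3}) are (\ref{AF}) for the pairs $(X,Y)$, $(C(K,s),Y)$ and $(C(K,s),X)$, respectively.

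The following lemma extends both theorems to arbitrary $\varphi$. A superscript indicates the distribution of the normals.

\begin{lem}\label{lem4}
Given $\varphi$ and countably many quadruples $(n,k,K,s)$, there are finitely supported probability measures $\varphi_\nu$ such that, for each of these quadruples,
\[
G^{\varphi_\nu}_{n,k}(K,s)\to G^{\varphi}_{n,k}(K,s)\qquad\text{as }\nu\to\infty.
\]
If $\varphi$ has no atoms, the number of atoms of $\varphi_\nu$ can be made to tend to infinity.
\end{lem}

\begin{proof}
Let $v_1,v_2,\dots$ be independent with distribution $\varphi$, and let $\varphi_\nu$ be the empirical measure of the first $N=2^\nu$ of them. Let $g(u_1,\dots,u_n)\in[0,1]$ be the probability of the event defining $G_{n,k}(K,s)$, given the normals. Then
\[
G^{\varphi_\nu}_{n,k}(K,s)=N^{-n}\sum_{i_1,\dots,i_n=1}^Ng(v_{i_1},\dots,v_{i_n}).
\]
Terms without a repeated index have expectation $G^\varphi_{n,k}(K,s)$, and terms with disjoint index sets are independent. The proportion of exceptional terms, and of exceptional pairs of terms, is at most $n^2/N$. So the mean square error is $O(2^{-\nu})$, and the convergence holds almost surely. Almost every realization has the required properties.
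\end{proof}

This completes the proofs of Theorems \ref{t2} and \ref{t3}.\hfill\qed

\vspace{2mm}

We add the proof of the monotonicity stated in the remark. Among $n+1$ random halfspaces, relabel so that $\tau:=t_{n+1}$ is the largest of the $t_i$. The numbers $t_i':=t_i/\tau$, $i\le n$, are independent and uniform in $(0,1)$, so the pairs $(u_i,t_i')$ define a copy of $K^{(n)}$. Let $i$ be essential for this copy, and let $x\in K_1$ violate only its $i$th inequality. Choose $p\in K$ with $\langle p,u_i\rangle=h(K,u_i)$. Then $\tau x+(1-\tau)p$ lies in $K+\tau B^d$ and violates only the $i$th inequality of $K^{(n+1)}$. Hence $f(K^{(n+1)})\ge f(K^{(n)})$ in this coupling.

\section{The proofs of Theorem \ref{t1} and Corollary \ref{c1}}\label{sec4}

Until the proof of the corollary, $\varphi=\sigma$. We construct the sets $M^{(n)}$ for different bodies $M$ from the same variables $u_i,t_i$. Then $M^{(n)}$ is increasing in $M$.

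We first prove (\ref{joint}), which contains (\ref{main}). We may assume that $s\le\Psi(K_1)$ and that $K$ is not a point. The function $G_{n,k}(\cdot,s)$ is invariant under rigid motions. By Theorem \ref{t2}, every rotation mean $M=r^{-1}(\rho_1K+\dots+\rho_rK)$, where $\rho_1,\dots,\rho_r$ are rotations, satisfies $G_{n,k}(M,s)\ge G_{n,k}(K,s)$. By Hadwiger's theorem \cite[Section 3.3]{Sch14}, some sequence $M_j$ of rotation means of $K$ converges to a ball. This ball has mean width $W(K)$, so we may take it to be $B$. It remains to show that
\begin{equation}\label{usc}
\limsup_{j\to\infty}G_{n,k}(M_j,s)\le G_{n,k}(B,s).
\end{equation}

Choose $\varepsilon_j\downarrow0$ with $M_j\subset B+\varepsilon_jB^d$. The bodies $(B+\varepsilon_jB^d)^{(n)}$ contain $M_j^{(n)}$ and decrease to $B^{(n)}$. Hence $\limsup_j\Psi(M_j^{(n)})\le\Psi(B^{(n)})$. For the same reason, an index that is slack for $B^{(n)}$ is slack for $M_j^{(n)}$ when $j$ is large. By Lemma \ref{lem1}, it follows that almost surely $f(M_j^{(n)})\le f(B^{(n)})$ for large $j$. Fatou's lemma gives (\ref{usc}), and (\ref{joint}) is proved.

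For the equality case of (\ref{main}) we take $\Psi=0$ and $s=0$. Observe that $G_{n,k}(B)>0$ for $k\le n$: with positive probability the halfspaces cut pairwise disjoint caps from the ball $B_1$, and then all are essential. The next lemma lowers the parameters.

\begin{lem}\label{lem5}
Let $2\le k\le n$ and $G_{n,k}(K)=G_{n,k}(B)$. Then $G_{n-1,k-1}(K)=G_{n-1,k-1}(B)$. If $k<n$, then also $G_{n-1,k}(K)=G_{n-1,k}(B)$.
\end{lem}

\begin{proof}
Put $g:=G_{n,k}(B)>0$. Choose $\varphi_\nu$ by Lemma \ref{lem4}, for all values of the two discrete parameters and all bodies $(1-\lambda)K+\lambda B$ with rational $\lambda\in[0,1]$. We may assume that $\varphi_\nu$ has $N\ge n$ atoms. Apply Theorem \ref{t4} to $\varphi_\nu$ with $m=n$. Write $C_K$ and $C_B$ for the bodies belonging to $K$ and $B$; like $N$, $X$ and $Y$, they depend on $\nu$. Abbreviate
\[
V_\nu(C^1,\dots,C^n):=(N+n)!\,V(C^1,\dots,C^n,X[N-k],Y[k]).
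\]
By (\ref{mv}), both $V_\nu(C_K[n])$ and $V_\nu(C_B[n])$ tend to $g$.

Let $a_\nu:=V_\nu(C_K[n-1],C_B)$. For rational $\lambda\in(0,1)$, multilinearity and (\ref{conc}) give
\[
(1-\lambda)^nV_\nu(C_K[n])+n\lambda(1-\lambda)^{n-1}a_\nu\le G_{n,k}^{\varphi_\nu}((1-\lambda)K+\lambda B).
\]
By (\ref{main}), the limit of the right side is at most $g$. Therefore
\[
\limsup_{\nu\to\infty}a_\nu\le g\,\frac{1-(1-\lambda)^n}{n\lambda(1-\lambda)^{n-1}},
\]
and $\lambda\to0$ yields $\limsup_\nu a_\nu\le g$.

Now let $Z=X$ and $G':=G_{n-1,k-1}$, or, if $k<n$, let $Z=Y$ and $G':=G_{n-1,k}$. In either case (\ref{mv}) shows that
\[
V_\nu(C_K[n-1],Z)\to G'(K),\qquad V_\nu(C_B[n-1],Z)\to G'(B).
\]
For $\tau>0$, apply (\ref{Mink}) to $C_K$ and $C_B+\tau Z$, and discard the terms of order at least two in $\tau$ on the right. This gives
\begin{multline*}
\big(a_\nu+\tau V_\nu(C_K[n-1],Z)\big)^n\\
\ge V_\nu(C_K[n])^{n-1}\big(V_\nu(C_B[n])+n\tau V_\nu(C_B[n-1],Z)\big).
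\end{multline*}
Letting $\nu\to\infty$, we obtain
\[
(g+\tau G'(K))^n\ge g^n+n\tau g^{n-1}G'(B).
\]
As $\tau\to0$, this yields $G'(K)\ge G'(B)$. The reverse inequality is part of (\ref{joint}).
\end{proof}

Suppose now that equality holds in (\ref{main}) for some $2\le k\le n$. Lemma \ref{lem5} leads from $(n,k)$ to $(k,k)$, and then to $(2,2)$. Since $f(K^{(2)})\in\{1,2\}$ almost surely, (\ref{efron}) gives
\[
G_{2,2}(K)=\E f(K^{(2)})-1=\E W(K^{(1)})-W(K)-1.
\]
The proof of Theorem \ref{t1} is therefore completed by the following lemma.

\begin{lem}\label{lem6}
If $W(K)=W(B)$ and $\E W(K^{(1)})=\E W(B^{(1)})$, then $K$ is a ball.
\end{lem}

\begin{proof}
We may assume that $B=rB^d$ with $r>0$. Let $M:=(K+B)/2$. For every value $(u,t)$ of $(u_1,t_1)$, we have
\begin{equation}\label{incl}
K^{(1)}+B^{(1)}\subset 2M^{(1)}.
\end{equation}
On the other hand, $\E W(M^{(1)})\le\E W(B^{(1)})$ by (\ref{joint}). So the two sides of (\ref{incl}) have the same expected mean width, and they coincide for almost all $(u,t)$. By continuity, they coincide for all $u\in S^{d-1}$ and $t\in(0,1)$.

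Consider the sections
\begin{align*}
S_K&:=\{y\in K_1:\langle y,u\rangle=h(K,u)+t\},\\
S_B&:=\{y\in B_1:\langle y,u\rangle=r+t\}.
\end{align*}
Comparing the faces with outer normal $u$ in (\ref{incl}), we see that $S_K+S_B$ is the whole section of $K_1+B_1$ by a hyperplane orthogonal to $u$.

Let $w$ be a unit vector such that $K$ has a unique point $x$ with outer normal $w$. Almost every $w$ has this property. Let $u$ satisfy $r/(r+1)<\langle u,w\rangle<1$, and choose $t:=(r+1)\langle u,w\rangle-r\in(0,1)$. The point $p:=(r+1)w$ maximizes $\langle\cdot,w\rangle$ on $S_B$. Let $q$ maximize it on $S_K$. Then $p+q$ maximizes it on $S_K+S_B$. Since $w$ is not parallel to $u$, the point $p+q$ lies on the boundary of $K_1+B_1$.

An outer unit normal at $p+q$ is an outer normal of $B_1$ at $p$ and of $K_1$ at $q$. Hence it equals $w$, and $q=x+w$. From $\langle q,u\rangle=h(K,u)+t$ we obtain
\[
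h(K,u)-r=\langle x-rw,u\rangle.
\]
Thus $h(K,\cdot)-r$ agrees with a linear function on an open spherical cap with center $w$, whose radius depends only on $r$. These caps cover the connected sphere, and a linear function is determined by its values on an open subset of the sphere. So $h(K,\cdot)-r$ is linear on all of $S^{d-1}$, and $K$ is a translate of $B$.
\end{proof}

Finally, we prove Corollary \ref{c1}. Consider the rescaled sets
\[
Z_{K,n}:=n\,(n^{-1}K)^{(n)}=(K+nB^d)\cap\bigcap_{i=1}^nH^-(u_i,h(K,u_i)+nt_i).
\]
Fix $R>0$, and let $n>R$. The number of pairs $(u_i,nt_i)$ with $nt_i\le R$ is binomial with parameters $n$ and $R/n$. Given this number, these pairs are independent and have the same distribution as the points of the Poisson process in $S^{d-1}\times(0,R]$. The two point sets can therefore be coupled so that they agree with probability tending to one as $n\to\infty$.

Suppose that they agree, and that the intersection of the corresponding halfspaces lies in $K+RB^d$. Then $Z_{K,n}=Z_K$, and the essential halfspaces correspond to the facets of $Z_K$. The probability of the inclusion tends to one as $R\to\infty$, because $\varphi$ is not concentrated on a closed hemisphere. Consequently, the probability in Corollary \ref{c1} is the limit of $G_{n,k}(n^{-1}K,s)$, formed with the admissible function $M\mapsto\Psi(nM)$.

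By Theorem \ref{t2} and the inequality between arithmetic and geometric means, these functions are log-concave in $(K,s)$. By (\ref{af1}) they are log-concave in $k$, and in the isotropic case they satisfy (\ref{joint}). All three properties pass to the limit.\hfill\qed

\begin{thebibliography}{99}

\bibitem{Aig26} D. Aiger, Monotonicity of expected face numbers of random polytopes in $\R^3$. arXiv:2612.05819.

\bibitem{BFH10} K. J. B\"or\"oczky, F. Fodor and D. Hug, The mean width of random polytopes circumscribed around a convex body. {\em J. London Math. Soc.} {\bf 81} (2010), 499--523.

\bibitem{BS10} K. J. B\"or\"oczky and R. Schneider, The mean width of circumscribed random polytopes. {\em Canad. Math. Bull.} {\bf 53} (2010), 614--628.

\bibitem{Gro74} H. Groemer, On the mean value of the volume of a random polytope in a convex set. {\em Arch. Math.} {\bf 25} (1974), 86--90.

\bibitem{HS14} D. Hug and R. Schneider, Approximation properties of random polytopes associated with Poisson hyperplane processes. {\em Adv. in Appl. Probab.} {\bf 46} (2014), 919--936.

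\bibitem{IK26} M. Irlbeck and Z. Kabluchko, Ellipsoids maximize the probability of convex position. arXiv:2612.50847.

\bibitem{PT26} M. Pafis and N. Tziotziou, Monotonicity of the expected number of vertices of random polytopes in arbitrary dimension. arXiv:2612.45548.

\bibitem{PP17} G. Paouris and P. Pivovarov, Random ball-polyhedra and inequalities for intrinsic volumes. {\em Monatsh. Math.} {\bf 182} (2017), 709--729.

\bibitem{RS68} A. R\'enyi and R. Sulanke, Zuf\"allige konvexe Polygone in einem Ringgebiet. {\em Z. Wahrscheinlichkeitsth. verw. Geb.} {\bf 9} (1968), 146--157.

\bibitem{Sch14} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory.} Second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Sta81} R. P. Stanley, Two combinatorial applications of the Aleksandrov--Fenchel inequalities. {\em J. Combin. Theory Ser. A} {\bf 31} (1981), 56--65.

\end{thebibliography}

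\end{document}
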